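\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{fullpage,times,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Secretary Waits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the returning secretary model, each request is available during a random window of time and may be accepted at any point of that window. We determine the optimal competitive ratio in this model for general packing (downward-closed) constraints, up to an absolute constant, for every distribution of the windows. The ratio depends on two numbers: the rank $r$ of the constraint, and the largest probability $\delta$ that a request is present at a given moment. With $a=\ln(er)$ and $b=\ln(e/\delta)$, it is
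\[
\Theta\left(\min\left\{r,\ \frac1\delta,\ \frac{\max\{a,b\}}{1+|\ln(a/b)|}\right\}\right).
\]
This expression is symmetric in $r$ and $1/\delta$ and does not involve the number $n$ of requests. For instance, if every request stays for a $1/r$ fraction of the time, the optimal ratio is $\Theta(\log r)$; the best previous bound was $O(\min\{r,\log n\})$. The algorithm does not need to know the constraint in advance.

As $r\to\infty$, the optimal ratio tends to exactly $1/\delta$. In particular, the factor $2$ obtained by Vardi for matroids, and by Hoefer and Wilhelmi for all packing constraints, cannot be improved for general constraints when each request arrives twice. Finally, replacing $1/\delta$ by $n$ in the formula gives the optimal ratio of the classical downward-closed secretary problem for all $r\le n$. This improves the $O(\log n)$ bound of Rubinstein and Singla whenever $r=n^{o(1)}$.
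\end{abstract}

\section{Introduction}

In the \emph{secretary problem} \cite{Lin61,Dyn63}, $n$ weighted elements arrive in random order, and each must be accepted or rejected on the spot. If only one element may be accepted, the heaviest can be found with probability $1/e$. In the \emph{packing} version \cite{BIK07}, several elements may be accepted, provided that they form a member of a downward-closed family, and the goal is to maximize their total weight. Matroids, matchings, knapsacks and independent sets in graphs are special cases. At this level of generality, deciding on the spot is expensive. The optimal competitive ratio is $\Theta(\log n)$ \cite{RS26,Zha26}, and if feasible sets have at most $r$ elements and $n$ is large, no algorithm is asymptotically better than picking the single heaviest element \cite{BIK07}.

Vardi \cite{Var14} proposed a model between this one and the offline problem: each element arrives several times and can be accepted until its last arrival. Equivalently, the element stays in the system for a while. A stay of length zero gives the online problem, and an unlimited stay gives the offline one. It is natural to ask how much each intermediate amount of waiting is worth.

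We answer this question for general packing constraints. Every element draws a \emph{window} of time, independently, from an arbitrary distribution. The \emph{patience} $\delta$ of the distribution is the largest probability that the window contains a given moment. Here are three examples, in which arrival times are uniform in $[0,1]$.
\begin{enumerate}
\item Each element arrives $k$ times, and its window runs from its first arrival to its last. This is the model of \cite{Var14}, and $\delta=1-2^{1-k}$.
\item Each element stays for a time $\tau\le1$, so the algorithm has a lookahead of about $\tau n$ elements. Then $\delta=\tau$. If the stay is exponential with mean $\tau$, then $\delta=\Theta(\tau)$.
\item Each element arrives twice with probability $\eta$, and once otherwise. Then $\delta=\eta/2$.
\end{enumerate}
One strategy is always available: wait for the busiest moment, and accept the best feasible set among the elements present. We call it the \emph{snapshot}. It is $1/\delta$-competitive \cite{Var14,HW18}. Thus the best known bound was $O(\min\{r,1/\delta,\log n\})$.

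\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) is that for every window distribution of patience $\delta$, the optimal competitive ratio for constraints of rank $r$ is $\Theta(\Psi(r,1/\delta))$, where
\begin{equation}\label{eq:psi}
\Psi(r,z)=\min\left\{r,\ z,\ \frac{\max\{a,b\}}{1+|\ln(a/b)|}\right\},\qquad a=\ln(er),\quad b=\ln(ez).
\end{equation}
The constants are absolute. Some values are listed below.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
Range & Optimal ratio\\ \hline
$1/\delta\le\log r/\log\log r$ & $\Theta(1/\delta)$\\
$\log r\le1/\delta\le(\log r)^{O(1)}$ & $\Theta(\log r/\log\log r)$\\
$1/\delta=r^{\Theta(1)}$ & $\Theta(\log r)$\\
$\log(1/\delta)\le r\le(\log(1/\delta))^{O(1)}$ & $\Theta(\log(1/\delta)/\log\log(1/\delta))$\\
$r\le\log(1/\delta)/\log\log(1/\delta)$ & $\Theta(r)$\\ \hline
\end{tabular}
\end{center}

In the middle row, a polynomially small amount of patience improves the ratio from $r$ to $\log r$, however many elements there are. In the first row the snapshot is optimal, and we prove this with the exact constant: as $r\to\infty$, the optimal ratio tends to $1/\delta$. When each element arrives $k\ge2$ times, the optimal ratio for general packing constraints is therefore exactly $1/(1-2^{1-k})$, matching the algorithm of Hoefer and Wilhelmi \cite{HW18}. For weights in $\{0,1\}$ the situation is different: the optimal ratio is $\Theta(\min\{r,b/\ln(eb)\})$ with $b=\ln(e/\delta)$, which is exponentially better than the snapshot at every rank (Theorem~\ref{thm:binary}).

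The same proofs show that when there is no waiting at all, the optimal ratio for $n$ elements and rank $r$ is $\Theta(\Psi(r,n))$ (Theorem~\ref{thm:classic}). In this sense, the effect of patience is to replace $n$ by $1/\delta$.

The main work is in the upper bound. We give an algorithm that never waits, and show that it can do badly only if a random $\delta$-fraction of the elements already contains a good solution, in which case the snapshot does well. The proof has two parts. First, if the snapshot is poor, then certain tests, computed from a sample, discard all but a small set of elements and keep much of the optimum. Second, we define a Gibbs distribution that chooses both the tests and a solution, one weight scale at a time. Removing one element of the sample changes this distribution in a controlled way, and this allows us to replace sample elements by arriving ones.

Our algorithms learn the constraint only as the elements arrive, while our lower bounds allow the constraint to be known. We do not consider running time. Our results also do not determine the optimal ratio for special classes of constraints, such as bipartite matchings.

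\subsection{Related Work}

Vardi \cite{Var14} solved the single-choice problem with two arrivals, where the success probability is about $0.768$, and gave a $2$-competitive snapshot algorithm for matroids. Hoefer and Wilhelmi \cite{HW18} extended the snapshot to all packing constraints and to $k$ arrivals, and improved on it for bipartite matching.

Without waiting, Babaioff, Immorlica and Kleinberg \cite{BIK07} proved an $\Omega(\log n/\log\log n)$ lower bound for general constraints, and Rubinstein \cite{Rub16} gave an $O(\log n\log r)$-competitive algorithm. Rubinstein and Singla \cite{RS26} improved this to $O(\log n)$, and Zhang \cite{Zha26} proved a matching $\Omega(\log n)$ lower bound. For matroids, Singla \cite{Sin26} recently obtained a constant ratio, and Huang \cite{Hua26} obtained the optimal ratio $e$.

We use several ideas from earlier work. Treating the weight scales in separate phases, heaviest first, is due to Rubinstein and Singla \cite{RS26}. Updating a sample by moves that preserve its distribution is the idea behind Singla's algorithm \cite{Sin26}; Aminian, Niazadeh and Nuti \cite{ANN26} use such updates with Gibbs distributions for contention resolution. Zhang \cite{Zha26} gains a $\log\log n$ factor in a prophet inequality by tuning the base of an exponential, and our parameter $\beta$ plays a similar role. Our tests are in the spirit of hypergraph containers \cite{BMS15,ST15} and of the planting arguments for selector processes \cite{PP24}, and we bound their size by the argument of the sampling lemma \cite{Cla95,GW01}. The nested partition functions have the form used in spin glass theory \cite{Gue03}. Our hard instances are built on Zhang's nested prefix encoding \cite{Zha26}, which refines \cite{RS26}, and on the groups of \cite{BIK07}. What we add to them is the treatment of arbitrary windows and the dependence on $r$ and $\delta$.

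\subsection{Comparison with Related Models}

Kesselheim, Psomas and Vardi \cite{KPV19} study the choice of a single secretary under general arrival and waiting time distributions. Ho and Krishnan \cite{HK15} study a single choice with a sliding window, and Marshall, Miranda and Zuo \cite{MMZ20} study windows in prophet inequalities. In online auctions \cite{HKP04}, bidders also arrive and depart, but they report these times strategically. Here the windows are random, and the difficulty comes from the constraint.

\subsection{Paper Organization}

Section~\ref{sec:model} defines the model and states the main theorem. Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:lower} proves the lower bounds. Appendix~\ref{app:binary} treats weights in $\{0,1\}$, and Appendix~\ref{app:classic} treats the problem without waiting.

\section{Model and Preliminaries}\label{sec:model}

\begin{definition}
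A \emph{packing constraint} on a finite set $E$ is a nonempty family $\I\subseteq2^E$ that is closed under taking subsets. Its members are called \emph{feasible}, and its \emph{rank} is the largest size of a feasible set.
\end{definition}

An instance consists of a packing constraint of rank at most $r$ on $n$ elements, and weights $w:E\to\mathbb{R}_{\ge0}$. We write $w(X)=\sum_{x\in X}w(x)$. We denote by $\opt(X)$ the largest weight of a feasible subset of $X$, and set $\OPT=\opt(E)$.

After the instance is fixed, each element independently draws a \emph{window}, a compact interval of the real line, from a distribution $\D$. The element \emph{arrives} at the start of its window and is \emph{present} throughout it. The algorithm knows $n$, $r$ and $\D$. At any time, it knows the weights of the elements that have arrived, which sets of these elements are feasible, and which of them are present. It may accept a present element if the accepted set remains feasible, and acceptances are final. The \emph{patience} of $\D$ is
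\[
\delta=\max_t\ \Pr_{I\sim\D}[t\in I].
\]
The maximum is attained, because the probability is upper semicontinuous in $t$ and vanishes at infinity. We assume that $\delta>0$. Throughout, $a=\ln(er)$ and $b=\ln(e/\delta)$.

\begin{definition}
An algorithm is \emph{$c$-competitive} if, on every instance, the expected weight $\ALG$ of the set it accepts is at least $\OPT/c$. We denote by $\rho(\D,r)$ the infimum of all $c$ such that, for every $n$, some algorithm is $c$-competitive on instances with $n$ elements and rank at most $r$.
\end{definition}

An algorithm is \emph{immediate} if it decides on each element upon arrival and makes no use of the windows beyond the order of arrival. With ties broken at random, this order is uniform, so an immediate algorithm can be run under any $\D$. It can also attach $n$ sorted uniform numbers to the arrivals. We may therefore assume that it sees independent arrival times, uniform in an interval of our choice. The same device shows that the $k$-arrival model of \cite{Var14}, in which only the order of the $kn$ arrivals is seen, can simulate its continuous version.

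A \emph{$q$-sample} of a set contains each of its elements independently with probability $q$. Let $f(q)$ be the expectation of $\opt(X)$ for a $q$-sample $X$ of $E$; this is nondecreasing in $q$. Let $w^*$ be the largest weight of a feasible singleton.

\begin{obs}\label{obs:basic}
The snapshot has expected weight $f(\delta)\ge\delta\cdot\OPT$. The classical single-choice rule is immediate and has expected weight at least $w^*/e\ge\OPT/(er)$.
\end{obs}

\begin{proof}
The elements present at the busiest moment form a $\delta$-sample of $E$, which contains a $\delta$-sample of an optimal set. For the second statement, apply the rule of \cite{Lin61,Dyn63}, treating infeasible singletons as having weight zero.
\end{proof}

\begin{theorem}\label{thm:main}
For every window distribution $\D$ of patience $\delta$ and every $r\ge1$,
\[
\rho(\D,r)=\Theta\big(\Psi(r,1/\delta)\big),
\]
with absolute constants. Moreover, $\lim_{r\to\infty}\rho(\D,r)=1/\delta$. The lower bounds hold even if the algorithm knows the constraint and all the windows in advance, and the weights are drawn independently from known distributions.
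\end{theorem}

\section{The Waiting Secretary}\label{sec:upper}

For a real $\Gamma\ge2$ and an integer $L\ge1$, call an instance \emph{$(\Gamma,L)$-layered} if all its weights lie in $(u_1\Gamma^{-L},u_1]$ for a number $u_1$ known to the algorithm. The main result of this section is the following.

\begin{theorem}\label{thm:core}
Let $\delta\in(0,1]$ and $1\le\beta\le b$. There is an immediate algorithm such that on every $(\Gamma,L)$-layered instance,
\[
\OPT\le O\left(e^{5\beta}(L+\Gamma)+\frac{\Gamma b}{\beta}\right)\cdot\big(\ALG+f(\delta)\big).
\]
Given independent uniform arrival times, the algorithm does not need to know $n$.
\end{theorem}

Set
\[
\sigma=\frac{\beta}{32\Gamma b},\qquad \eps=\frac{\delta}{512L},\qquad p=\frac1{4(L+\Gamma)},\qquad q_0=\Gamma p\le\frac14 .
\]
If $L\ge1/\delta$ or $f(\delta)\ge\sigma\OPT/8$, the inequality holds for any algorithm, by Observation~\ref{obs:basic} in the first case. In the analysis we therefore assume that
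\begin{equation}\label{eq:assume}
L<1/\delta\qquad\text{and}\qquad f(\delta)<\sigma\OPT/8 .
\end{equation}
Let $u_i=u_1\Gamma^{1-i}$. \emph{Layer} $i$ is the set $E_i$ of elements with weight in $(u_i/\Gamma,u_i]$. For $x\in E_i$, let $u(x)=u_i$ and $\kappa_x=w(x)/u_i\in(1/\Gamma,1]$, and extend $u$ additively to sets. Fix an optimal set $O$. Let $A$ be a $\frac12$-sample of $E$, which the algorithm will only observe, and let $B=E\setminus A$.

\subsection{Filtering the Elements}

Given $A$, let $\nu_i$ be the distribution of a $\delta$-sample of $A\cap E_i$. For sets $Z_j\subseteq A\cap E_j$, $j\le i$, with union $Z$, and for $x\in B\cap E_i$, define
\[
\gain(x\mid Z_1,\dots,Z_i)=\E_W\big[\opt(Z\cup W\cup\{x\})-\opt(Z\cup W)\big],
\]
where $W$ is a $\delta$-sample of $A\cap(E_{i+1}\cup\dots\cup E_L)$. Since $\I$ is closed under subsets, the gain lies in $[0,w(x)]$. The \emph{filter} of layer $i$ is
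\[
C_i(Z_1,\dots,Z_i)=\{x\in B\cap E_i:\ \gain(x\mid Z_1,\dots,Z_i)\ge w(x)/8\}.
\]
An algorithm that has seen $A$ can test whether $x$ belongs to a filter as soon as $x$ arrives.

We show that good filters are obtained by planting a small part of $O$ in the sets $Z_i$. Draw $y_1,\dots,y_L$ independently and uniformly from $[0,\sigma]$. Independently for each layer, let $W_i\sim\nu_i$, let $Y_i$ be an independent $y_i$-sample of $O\cap A\cap E_i$, and set $Z_i^*=W_i\cup Y_i$. Let $C^*=\bigcup_iC_i(Z_1^*,\dots,Z_i^*)$. These sets appear only in the analysis.

\begin{claim}\label{claim:filter}
$\E[w(O\cap C^*)]\ge\OPT/16$ and $\E[w(C^*)]\le8L\cdot\OPT/\delta$.
\end{claim}

\begin{proof}
For $y\in[0,\sigma]^L$, let $X(y)$ contain each element independently, with probability $(\delta+(1-\delta)y_i)/2$ if it is in $O\cap E_i$, and with probability $\delta/2$ if it is not in $O$. Let
\[
g(y)=\E[\opt(X(y))],\qquad d_x(y)=\E\big[\opt(X(y)\cup\{x\})-\opt(X(y)\setminus\{x\})\big]\ge0,
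\]
and write $y^{(i)}=(y_1,\dots,y_i,0,\dots,0)$. Given $y$, the set $Z_1^*\cup\dots\cup Z_i^*\cup W_{i+1}\cup\dots\cup W_L$ is distributed as $X(y^{(i)})$, and its part outside $x$ is independent of the event $x\in B$. Hence, for $x\in E_i$,
\begin{equation}\label{eq:Gx}
G_x:=\E\big[\one_{x\in B}\cdot\gain(x\mid Z_1^*,\dots,Z_i^*)\big]=\tfrac12\,\E_y\big[d_x(y^{(i)})\big].
\end{equation}

We have $\partial_ig=\frac{1-\delta}2\sum_{x\in O\cap E_i}d_x\ge0$. Raising the coordinates of $y$ one at a time,
\[
g(y)-g(0)\le\sum_{i=1}^L\int_0^\sigma\partial_ig(y_1,\dots,y_{i-1},t,0,\dots,0)\,dt .
\]
Taking expectations over $y$ and using \eqref{eq:Gx} gives $\E[g(y)]-g(0)\le\sigma\sum_{x\in O}G_x$. The set $O\cap X(y)$ is feasible, so $g(y)\ge\sum_iy_iw(O\cap E_i)/2$ and $\E[g(y)]\ge\sigma\OPT/4$. Also $g(0)=f(\delta/2)<\sigma\OPT/8$ by \eqref{eq:assume}. Thus $\sum_{x\in O}G_x\ge\OPT/8$. By the definition of the filters, $G_x\le w(x)/16+w(x)\Pr[x\in C^*]$, and the first inequality follows.

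For any set $X$, deleting $x$ lowers $\opt(X)$ only if $x$ lies in a fixed optimal subset of $X$, and then by at most $w(x)$. Hence $\sum_{x\in X}(\opt(X)-\opt(X\setminus\{x\}))\le\OPT$. Each element belongs to $X(y)$ with probability at least $\delta/2$, so $\sum_xd_x(y)\le2\OPT/\delta$ for every $y$. By \eqref{eq:Gx}, $\E[w(C^*\cap E_i)]\le8\sum_{x\in E_i}G_x\le8\OPT/\delta$. Now sum over the layers.
\end{proof}

\subsection{A Distribution over Filters and Solutions}

Fix $A$ and a set $R\subseteq B$. An \emph{$i$-history valid for $R$} is a sequence $h=(Z_1,T_1,\dots,Z_i,T_i)$ such that
\[
Z_j\subseteq A\cap E_j,\qquad T_j\subseteq R\cap C_j(Z_1,\dots,Z_j),\qquad T_1\cup\dots\cup T_i\in\I .
\]
We abbreviate $C_j(Z_1,\dots,Z_j)$ to $C_j$, and for an $L$-history we write $T=\bigcup_jT_j$. Set $V^R_L\equiv0$. For $i=L,\dots,1$ and a valid $(i-1)$-history $h$, define
\begin{equation}\label{eq:V}
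V^R_{i-1}(h)=u_i\ln\sum_{(Z_i,T_i)}\nu_i(Z_i)\exp\left(\beta|T_i|-\eps|R\cap C_i|+\frac{V^R_i(h,Z_i,T_i)}{u_i}\right),
\end{equation}
where the sum is over the valid extensions of $h$. Let $\pi^R_\beta(Z_i,T_i\mid h)$ be the corresponding summand divided by the whole sum. These conditional probabilities define a distribution $\pi^R_\beta$ on valid histories of each length, under which every valid history has positive probability. Let $\Phi_\beta(R)=V_0^R$. We will also use these definitions with $1$ in place of $\beta$, keeping all other parameters unchanged.

For a distribution $\mu$ on valid $L$-histories, with $h_i$ denoting the first $i$ steps, let
\[
\Ent(\mu)=\sum_{i=1}^Lu_i\,\E_\mu\left[\ln\frac{\nu_i(Z_i)}{\mu(Z_i,T_i\mid h_{i-1})}-\eps|R\cap C_i|\right].
\]

\begin{claim}\label{claim:var}
For every $\mu$,
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\Phi_\beta(R)\ge\beta\,\E_\mu[u(T)]+\Ent(\mu)$, with equality for $\mu=\pi_\beta^R$;
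\item $\Ent(\mu)\le\ln(1/\eps)\,\E_\mu[u(T)]$.
\end{enumerate}
\end{claim}

\begin{proof}
By definition,
\[
u_i\ln\pi_\beta^R(Z_i,T_i\mid h_{i-1})=u_i\big(\ln\nu_i(Z_i)+\beta|T_i|-\eps|R\cap C_i|\big)+V_i^R(h_i)-V^R_{i-1}(h_{i-1}).
\]
Summing over $i$ and taking expectations under $\mu$,
\[
\Phi_\beta(R)=\beta\,\E_\mu[u(T)]+\Ent(\mu)+\sum_iu_i\,\E_\mu\left[\ln\frac{\mu(Z_i,T_i\mid h_{i-1})}{\pi^R_\beta(Z_i,T_i\mid h_{i-1})}\right].
\]
Each term of the last sum is an average of relative entropies, which proves (a). For (b), condition on $h_{i-1}$. By Jensen's inequality,
\[
\E_\mu\left[\ln\frac{\nu_i(Z_i)\,\eps^{|T_i|}e^{-\eps|R\cap C_i|}}{\mu(Z_i,T_i\mid h_{i-1})}\right]\le\ln\sum_{Z_i}\nu_i(Z_i)(1+\eps)^{|R\cap C_i|}e^{-\eps|R\cap C_i|}\le0 .
\]
Multiply by $u_i$ and sum over $i$.
\end{proof}

The next claim describes the effect of removing one element from $R$. For an $i$-history $h$ and $x\in E_i$, we write $h+x$ and $h-x$ for the result of adding $x$ to $T_i$ or removing it.

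\begin{claim}\label{claim:stable}
Let $x\in R\cap E_i$ and $R'=R\setminus\{x\}$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $h$ is an $i$-history valid for $R$ with $x\in T_i$, then $\pi^R_\beta(h)\le e^{4\beta}\,\pi_\beta^{R'}(h-x)$.
\item $\Phi_\beta(R)-\Phi_\beta(R')\le2e^\beta u(x)\Pr_{\pi_\beta^R}[x\in T]$.
\end{enumerate}
\end{claim}

\begin{proof}
The function $V_i^R$ depends on $R$ only through the layers after $i$. Also, $V_i^R(h)\le V_i^R(h-x)$. This follows by backward induction in \eqref{eq:V}, since the filters do not depend on the sets $T_j$, and shrinking $T_i$ only creates more valid extensions.

Histories of length $j<i$ are valid for $R$ if and only if they are valid for $R'$. On these histories, let $D_j=V_j^R-V_j^{R'}$. Fix an $(i-1)$-history. Let $S$ and $S'$ be the sums in \eqref{eq:V} for $R$ and $R'$, and write $S=S_0+S_1$, where $S_1$ collects the terms with $x\in T_i$. The terms of $S_0$ and $S'$ differ only in $|R\cap C_i|$. Each term of $S_1$ is at most $e^\beta$ times the term of $S_0$ obtained by removing $x$. Hence
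\begin{equation}\label{eq:S}
e^{-\eps}S'\le S_0\le S',\qquad S_1\le e^\beta S_0 .
\end{equation}
It follows that $D_{i-1}=u_i\ln(S/S')$ lies in the interval $[-\eps u_i,\ u_i\ln(1+e^\beta)]$, whose length is at most $2\beta u_i$. For $1\le j<i$,
\begin{equation}\label{eq:ratio}
\frac{\pi_\beta^R(Z_j,T_j\mid h_{j-1})}{\pi_\beta^{R'}(Z_j,T_j\mid h_{j-1})}=\exp\left(\frac{D_j(h_j)-D_{j-1}(h_{j-1})}{u_j}\right).
\end{equation}
Both distributions sum to one, so $D_{j-1}(h_{j-1})$ lies between the smallest and largest values of $D_j$. Thus all the functions $D_j$ take values in the same interval.

(a) The product of the ratios \eqref{eq:ratio} is at most $\exp(2\beta\sum_{j<i}u_i/u_j)\le e^{2\beta}$, since $\Gamma\ge2$. At step $i$, the summand for $h$ in $S$ is at most $e^\beta$ times the summand for $h-x$ in $S'$, and $S\ge e^{-\eps}S'$. This step contributes at most $e^{\beta+\eps}\le e^{2\beta}$.

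(b) Under $\pi^R_\beta$, the logarithm of \eqref{eq:ratio} has nonnegative expectation, so $D_0\le\E[D_1]\le\dots\le\E[D_{i-1}]$. By \eqref{eq:S},
\[
D_{i-1}\le u_i\ln\frac{S}{S_0}\le u_i\frac{S_1}{S_0}\le u_i(1+e^\beta)\frac{S_1}{S}.
\]
Finally, $S_1/S$ is the conditional probability that $x\in T$.
\end{proof}

We now let $R$ be random. For $0<q\le\frac12$, let $R_q$ contain each $x\in B$ independently with probability $q\kappa_x$. The factor $\kappa_x$ compensates for rounding $w(x)$ up to $u(x)$. Define
\[
\bar\Phi_\beta(q)=\E[\Phi_\beta(R_q)],\qquad U_\beta(q)=\E[u(T)],
\]
where the expectations are over $A$, $R_q$, and a history drawn from $\pi_\beta^{R_q}$.

\begin{lemma}\label{lemma:three}
For $0<q\le\frac12$,
\[
\bar\Phi_\beta(1/2)\ge\frac{\beta\,\OPT}{64},\qquad
\bar\Phi_\beta(q)\le8b\,U_1(q)+\beta\,U_\beta(q),\qquad
\frac{d}{dq}\bar\Phi_\beta(q)\le\frac{2e^\beta}{q}\,U_\beta(q).
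\]
\end{lemma}

\begin{proof}
For the first inequality, fix $A$ and $R=R_{1/2}$. Apply Claim~\ref{claim:var}(a) to the distribution $\mu$ in which $Z_i=Z_i^*$ and $T_i=O\cap R\cap C_i$. Given $A$, the sets $Z_i^*$ are independent. Given also $Y_i$, the distribution of $Z_i^*$ is $\nu_i$ conditioned on containing $Y_i$, and its relative entropy with respect to $\nu_i$ is $|Y_i|\ln(1/\delta)$. By convexity of relative entropy,
\[
\Ent(\mu)\ge-b\sum_i\E[u(Y_i)]-\eps\,\E[u(R\cap C^*)].
\]
Now average over $A$ and $R$. We have $\sum_i\E[u(Y_i)]\le\Gamma\sigma\OPT/4$. Given $A$, the set $R$ is independent of $C^*$, and it contains $x\in B$ with probability $w(x)/(2u(x))$. By Claim~\ref{claim:filter},
\begin{align*}
\bar\Phi_\beta(1/2)&\ge\frac\beta2\,\E[w(O\cap C^*)]-\frac{\Gamma b\sigma}4\,\OPT-\frac\eps2\,\E[w(C^*)]\\
&\ge\left(\frac\beta{32}-\frac\beta{128}-\frac1{128}\right)\OPT\ \ge\ \frac{\beta\,\OPT}{64}.
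\end{align*}

For the second inequality, Claim~\ref{claim:var} gives, for every $R$,
\[
\Phi_\beta(R)-\beta\,\E_{\pi_\beta^R}[u(T)]=\Ent(\pi_\beta^R)\le\Phi_1(R)\le\big(1+\ln(1/\eps)\big)\,\E_{\pi_1^R}[u(T)],
\]
and $1+\ln(1/\eps)\le8b$ by \eqref{eq:assume}.

For the third, $\bar\Phi_\beta$ is a polynomial in $q$, with derivative
\[
\frac1q\,\E\Big[\sum_{x\in R_q}\big(\Phi_\beta(R_q)-\Phi_\beta(R_q\setminus\{x\})\big)\Big].
\]
Apply Claim~\ref{claim:stable}(b).
\end{proof}

\subsection{Hiring without Waiting}

Let the arrival times be uniform in $[0,2)$. \emph{Phase} $i$ is the interval $[\frac32+(i-1)p,\ \frac32+ip)$; the phases fit because $Lp\le\frac14$. Algorithm~\ref{alg:main} starts with a set $R$ of elements that it has already rejected. During phase $i$, it moves some old elements of layer $i$ out of $R$ and some new ones in, without changing the joint distribution of $R$ and the history.

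\vspace{10pt}
\begin{algorithm}[H]
\caption{Immediate algorithm with parameters $\beta$ and $q\in[q_0,\frac12]$}\label{alg:main}
Let $A$ be the set of elements that arrive in $[0,1)$\;
\For{each element $x$ that arrives in $[1,\frac32)$}{
Make $x$ \emph{fixed} with probability $2(q\kappa_x-p)$, \emph{movable} with probability $2p$, and ignore it otherwise\;
If $x$ is movable, give it a uniformly random \emph{turn} in the phase of its layer\;}
$R\leftarrow$ the fixed and movable elements; \ $h\leftarrow$ the empty history\;
\For{$i=1$ to $L$}{
At the start of phase $i$, extend $h$ by $(Z_i,T_i)\sim\pi_\beta^R(\cdot\mid h)$\;
Elements of $E_i$ that arrive in phase $i$ are also movable, with their arrival times as turns\;
\For{each movable $x\in E_i$, at its turn}{
\uIf{$x\in T_i$}{with probability $e^{-4\beta}$, remove $x$ from $R$ and from $T_i$\;}
\ElseIf{$x\notin R$ and $h+x$ is valid for $R\cup\{x\}$}{with probability $e^{-4\beta}\,\pi_\beta^{R\cup\{x\}}(h+x)/\pi_\beta^R(h)$, add $x$ to $R$ and to $T_i$, and \textbf{accept} $x$\;}
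}}
\end{algorithm}
\vspace{10pt}

All the probabilities are in $[0,1]$, since $p\le q\kappa_x\le\frac12$ and by Claim~\ref{claim:stable}(a). They depend only on elements that have arrived. Each element has at most one turn, so an element outside $R$ at its turn is arriving at that moment, and an accepted element stays in the history forever. The algorithm is therefore immediate, and the accepted set is feasible. Denote its expected weight by $\ALG_\beta(q)$.

\begin{lemma}\label{lemma:yield}
$\ALG_\beta(q)=\dfrac{p}{q}\,e^{-4\beta}\,U_\beta(q)$.
\end{lemma}

\begin{proof}
Let $R^0$ be the initial value of $R$. Given $A$, each $x\in B$ independently is fixed with probability $q\kappa_x-p$, is movable and in $R^0$ with probability $p$, and is movable and not in $R^0$ with probability $p$. In both movable cases its turn is uniform in the phase of its layer. In particular, $R^0$ is distributed as $R_q$.

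Condition on $A$, the fixed set, the movable set, and all the turns. Then $R^0$ consists of the fixed set and a uniformly random subset of the movable set. We claim that at all times $R$ has this same distribution, and that given $R$, the history has distribution $\pi^R_\beta$. Extending the history preserves this property. At the turn of $x$, the only transitions are between pairs of states $(R,h)$ and $(R\cup\{x\},h+x)$ with $x\notin R$. The two sets are equally likely, and the probability flow in either direction is the probability of $R$ multiplied by
\[
e^{-4\beta}\,\pi_\beta^{R\cup\{x\}}(h+x).
\]
So the property is preserved at every turn.

Summing these flows, a movable $x$ is accepted with conditional probability $e^{-4\beta}$ times the conditional expectation of $\xi_x(R^0)$, where $\xi_x(R)=\Pr_{\pi^R_\beta}[x\in T]$. Now remove the conditioning. We have $\xi_x(R^0)=0$ unless $x\in R^0$, and given $A$ and $R^0\ni x$, the element $x$ is movable with probability $p/(q\kappa_x)$. Hence
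\[
\ALG_\beta(q)=e^{-4\beta}\sum_xw(x)\,\frac p{q\kappa_x}\,\E[\xi_x(R^0)]=\frac pq\,e^{-4\beta}\,U_\beta(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemmas~\ref{lemma:three} and~\ref{lemma:yield}, and since $q_0/p=\Gamma$,
\begin{align*}
\frac{\beta\,\OPT}{64}&\le\bar\Phi_\beta(q_0)+\int_{q_0}^{1/2}\frac{d}{dq}\bar\Phi_\beta(q)\,dq\\
&\le8e^4\,\Gamma b\,\ALG_1(q_0)+\beta e^{4\beta}\,\Gamma\,\ALG_\beta(q_0)+8e^{5\beta}(L+\Gamma)\int_{q_0}^{1/2}\ALG_\beta(q)\,dq .
\end{align*}
Run Algorithm~\ref{alg:main} with parameters $(1,q_0)$, $(\beta,q_0)$ or $(\beta,q)$, each with probability $\frac13$, where $q$ is uniform in $[q_0,\frac12]$. Dividing by $\beta$ gives the theorem.
\end{proof}

\subsection{Optimizing the Parameters}

\begin{lemma}\label{lemma:general}
For all $r$ and $\delta$ there is an immediate algorithm such that on every instance of rank at most $r$,
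\[
\OPT\le O\left(\frac{\max\{a,b\}}{1+|\ln(a/b)|}\right)\cdot\big(\ALG+f(\delta)\big).
\]
\end{lemma}

\begin{proof}
Choose $\Gamma$ and $\beta$ as below, and let $L=\lceil\log_\Gamma(4r)\rceil$. With probability $\frac12$, run the single-choice rule; this suffices if $w^*\ge\OPT/4$. Otherwise, observe the first half of the time interval, and let $u_1$ be the largest weight of a feasible singleton seen in it (stop if none has positive weight). Then apply Theorem~\ref{thm:core} to the later elements with weights in $(u_1\Gamma^{-L},u_1]$.

Suppose that $w^*<\OPT/4$, and fix a feasible singleton of weight $w^*$. With probability $\frac12$ it arrives in the first half. Conditioned on this, $u_1=w^*$, and the layered instance has expected optimum at least $\frac12(\OPT-w^*-r\cdot\frac{w^*}{4r})\ge\OPT/4$. Its value of $f(\delta)$ is at most that of the original instance. So the inequality of Theorem~\ref{thm:core} holds for the original instance, with a larger constant.

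If $b\ge a$, take $\Gamma=2$ and $\beta=1+\frac1{10}\ln(b/a)$. Then $L=O(a)$, and the factor is $O(\sqrt{ab}+b/\beta)$. If $a>b$, take $\beta=1$ and $\Gamma=2\sqrt{a/b}$. Then the factor is $O(a/\ln\Gamma+\sqrt{ab})$. Both are of the stated order, because $1+\ln z=O(\sqrt z)$ for $z\ge1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Run the snapshot, the single-choice rule, or the algorithm of Lemma~\ref{lemma:general}, each with probability $\frac13$. By Observation~\ref{obs:basic}, this is $O(\Psi(r,1/\delta))$-competitive. The snapshot alone gives $\rho(\D,r)\le1/\delta$.
\end{proof}

\section{The Limits of Waiting}\label{sec:lower}

We construct a fixed constraint with independent random weights. If every algorithm satisfies $\E[\ALG]\le\E[\OPT]/c$ on this distribution, then no algorithm has a competitive ratio below $c$. In this section the algorithm knows the constraint, the distribution of the weights, and all the windows in advance. In particular, the bounds apply to the $k$-arrival model, where intermediate arrivals only give information about the windows.

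\subsection{The Construction}

The parameters are integers $L,m\ge1$, $\Gamma\ge2$ and $v\ge0$, and a real $\alpha\in(0,1]$. There are $L$ layers, and layer $\ell$ has $m_\ell=m\Gamma^{\ell-1}$ \emph{slots}. As in \cite{Zha26}, a choice in a later layer will fix one more bit of the choices in all earlier layers.

A \emph{plan} is a sequence of bit strings $c=(c_1,\dots,c_L)$. The string $c_\ell$ consists of one \emph{address bit} for each slot of the layers before $\ell$, and of $vm_\ell$ \emph{free bits}. The \emph{$\ell$-prefix} of $c$ is $(c_1,\dots,c_\ell)$. Since $c_\ell$ has at most $(2/\Gamma+v)m_\ell$ bits, there are at most $2^{\gamma m_\ell}$ different $\ell$-prefixes, where
\[
\gamma=4/\Gamma+2v .
\]

Each slot $s$ of layer $\ell$ has a finite set of \emph{labels}, and a map $\lambda_s$ from $\ell$-prefixes to labels. Let $k_\ell$ be an integer such that any two distinct $\ell$-prefixes have the same label in at most $k_\ell$ slots of layer $\ell$. In this section the label is the prefix itself, so $k_\ell=0$. Other labels are used in Appendix~\ref{app:classic}.

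A \emph{type} of layer $\ell$ consists of a slot $s$ of that layer, a label, and an \emph{address} in $\{0,1\}^{L-\ell}$. A plan $c$ \emph{allows} this type if the label is $\lambda_s(c_1,\dots,c_\ell)$ and the address is the sequence of bits of $s$ in $c_{\ell+1},\dots,c_L$. Let $N$ be the number of types. The ground set has $M=(8NL)^2$ elements of each type. A set is feasible if it has at most one element in each slot and a single plan allows all its types. The rank is $\sum_\ell m_\ell$.

Each element of layer $\ell$ is independently \emph{active} with probability $\alpha2^{\ell-L}/M$. It has weight $1/m_\ell$ if it is active, and weight $0$ otherwise. A pair consisting of a slot and a label is \emph{live} if it has an active element. Its expected number of active elements is $\alpha$, so it is live with probability at least $1-e^{-\alpha}\ge\alpha/2$, independently of the other pairs.

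\begin{claim}\label{claim:opt}
If $v=0$, then $\E[\OPT]\ge(1-e^{-\alpha})L$. If $v=\lceil\log_2(4/\alpha)\rceil$, then $\E[\OPT]\ge(1-1/e)L$.
\end{claim}

\begin{proof}
We build a plan layer by layer. On reaching layer $\ell$, the address bits of all earlier slots have been fixed, so only the free bits of the $\ell$-prefix remain open. Choose them to maximize the number of slots of layer $\ell$ whose label is live. In each such slot, take an active element with that label and write its address into $c_{\ell+1},\dots,c_L$. Set the address bits of the other slots of the layer to zero.

The earlier choices are independent of the weights in layer $\ell$. If $v=0$, the layer therefore contributes at least $1-e^{-\alpha}$ in expectation. In the second case there are at least $(4/\alpha)^{m_\ell}$ choices of the free bits. Each independently makes all the slots live with probability at least $(\alpha/4)^{m_\ell}$, so the layer contributes $1$ with probability at least $1-1/e$.
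\end{proof}

\subsection{Bounding the Algorithm}

Fix an algorithm. Let $\tau_\ell$ be the first time at which it has accepted more than $k_j$ elements of some layer $j\ge\ell$, or $\infty$ if this never happens. Then $\tau_1\le\dots\le\tau_L\le\tau_{L+1}:=\infty$. From time $\tau_\ell$ on, all plans that allow the accepted set have the same $\ell$-prefix. Call an element of layer $\ell$ \emph{late} if it arrives strictly after $\tau_\ell$. Let $F$ be the distribution function of the arrival time.

\begin{claim}\label{claim:late}
The expected weight of the accepted late elements is at most $3\alpha$.
\end{claim}

\begin{proof}
Let $\Delta$ be the largest uniform distance, over all types, between $F$ and the empirical distribution function of the arrival times of the $M$ elements of the type. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas90} states that for one type this distance exceeds $z$ with probability at most $2e^{-2Mz^2}$. Integrating and summing over the types, $\E[\Delta]\le2N/\sqrt M=1/(4L)$.

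A late element of layer $\ell$ arrives in $(\tau_j,\tau_{j+1}]$ for some $j\ge\ell$. Call it \emph{eligible} if its label and the first $j-\ell$ bits of its address agree with the $j$-prefix determined at time $\tau_j$. A late element can be accepted only if it is eligible. Eligibility is determined by the windows and by what happens strictly before the element arrives, so it is independent of whether the element is active.

For given $j\ge\ell$, each slot of layer $\ell$ has $2^{L-j}$ types that agree with the prefix. Each of these has at most $M(F(\tau_{j+1})-F(\tau_j)+2\Delta)$ elements that arrive in $(\tau_j,\tau_{j+1}]$. The expected weight of all eligible elements is thus at most
\[
\E\Big[\sum_{j=1}^L\sum_{\ell\le j}\alpha2^{\ell-j}\big(F(\tau_{j+1})-F(\tau_j)+2\Delta\big)\Big]\le2\alpha\,(1+2L\,\E[\Delta])\le3\alpha .\qedhere
\]
\end{proof}

\begin{claim}\label{claim:present}
Suppose that $k_\ell=0$ for all $\ell$. For every $\theta>0$ and $\zeta\in(0,1]$,
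\[
\E[\ALG]\le3\alpha+\frac L\theta\left(\gamma+\frac{\ln(2/\zeta)}m+\alpha(\delta+\zeta)(e^\theta-1)\right).
\]
\end{claim}

\begin{proof}
No element of layer $\ell$ is accepted before $\tau_\ell$. Hence every accepted element of layer $\ell$ that is not late is present at time $\tau_\ell$. All these elements carry the label of a single $\ell$-prefix.

For $j=0,\dots,\lfloor1/\zeta\rfloor$, let $\mathcal G_j$ be the set of windows that meet the interval $\{t:j\zeta\le F(t)<(j+1)\zeta\}$. A window that meets a compact subinterval $[t,t']$ of it either contains $t$ or starts in $(t,t']$, which has probability at most $\delta+\zeta$. Taking an increasing union of subintervals, $\mathcal G_j$ has probability at most $\delta+\zeta$. There are at most $2/\zeta$ such sets, and for every time, one of them includes all the windows that contain this time.

For an $\ell$-prefix $c$, let $X_{c,j}$ be the number of active elements of layer $\ell$ that have the label of $c$ and a window in $\mathcal G_j$. This is a sum of independent indicators, with mean at most $\alpha m_\ell(\delta+\zeta)$. By Jensen's inequality,
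\[
\E\big[\max_{c,j}X_{c,j}\big]\le\frac1\theta\ln\sum_{c,j}\E\big[e^{\theta X_{c,j}}\big]\le\frac{\gamma m_\ell+\ln(2/\zeta)+\alpha m_\ell(\delta+\zeta)(e^\theta-1)}\theta .
\]
Divide by $m_\ell$, sum over the layers, and add the bound of Claim~\ref{claim:late}.
\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of the limit in Theorem~\ref{thm:main}]
Take $v=0$, fix $\alpha$, $\theta$ and $\zeta$, and let $L=m=\Gamma$ tend to infinity. By Claims~\ref{claim:opt} and~\ref{claim:present}, uniformly over all algorithms,
\[
\frac{\E[\ALG]}{\E[\OPT]}\le(\delta+\zeta)\cdot\frac{\alpha}{1-e^{-\alpha}}\cdot\frac{e^\theta-1}\theta+o(1).
\]
Letting $\alpha,\theta,\zeta\to0$ shows that $\sup_r\rho(\D,r)\ge1/\delta$. Since $\rho(\D,r)$ is nondecreasing in $r$ and at most $1/\delta$, the limit is $1/\delta$.
\end{proof}

For the bound at a given rank, we need one numerical claim.

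\begin{claim}\label{claim:param}
If $b\ge a$ and $r$ is larger than an absolute constant, there are parameters with $\Gamma=2$, $\alpha\ge1/b$, $v=\lceil\log_2(4/\alpha)\rceil$ and rank at most $r$, such that
\[
\frac\alpha L+\frac\gamma b+\frac1m=O\left(\frac1r+\frac{1+\ln(b/a)}b\right).
\]
\end{claim}

\begin{proof}
If $r\le b^2$, take $L=1$, $m=r$ and $\alpha=1/b$. The left side is $O(1/r+\ln(eb)/b)$. Since $a\le1+2\ln b$, we have $\ln(eb)=O(1+\ln(b/a))$.

If $r>b^2$, take $m=\lceil b\rceil$, $L=\lfloor\log_2(r/m)\rfloor=\Theta(a)$ and $\alpha=a/b$. The rank is at most $m2^L\le r$. The terms $\alpha/L$ and $1/m$ are $O(1/b)$, and $\gamma=O(1+\ln(b/a))$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Every competitive ratio is at least $1$, so we may assume that $\Psi(r,1/\delta)$, and hence $r$ and $1/\delta$, exceed a large constant. We will always have either $v=\lceil\log_2(4/\alpha)\rceil$, or $v=0$ and $\alpha=1$. By Claim~\ref{claim:opt}, and by Claim~\ref{claim:present} with $\zeta=\delta$,
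\begin{equation}\label{eq:lower}
\frac{\E[\ALG]}{\E[\OPT]}=O\left(\frac\alpha L+\frac1\theta\Big(\gamma+\frac bm+\delta e^\theta\Big)\right).
\end{equation}
We show that this is $O(1/\Psi(r,1/\delta))$ in each of three cases. Note that $\delta e^{b/2}=e^{1-b/2}$.

\emph{Case $a\le b$.} Take $\theta=b/2$ and the parameters of Claim~\ref{claim:param}. As $\gamma\ge2$, the bound \eqref{eq:lower} is $O(\alpha/L+\gamma/b+1/m)$, and the claim applies.

In the other two cases, take $v=0$, $\alpha=1$ and $L=\lfloor\log_\Gamma(r/m)\rfloor$. The rank is at most $m\Gamma^L\le r$, and $\gamma=4/\Gamma$. Both $\Gamma$ and $m$ will be $O(a^2)$, so $L=\Theta(a/\ln\Gamma)$.

\emph{Case $b<a\le b^2$.} Take $\theta=b/2$, $\Gamma=\lceil2a/b\rceil$ and $m=\lceil a\rceil$. The terms of \eqref{eq:lower} other than $1/L$ are $O(1/a)$, and $1/L=O((1+\ln(a/b))/a)$.

\emph{Case $a>b^2$.} Take $\theta=1$ and $\Gamma=m=\lceil a^2\rceil$. Then \eqref{eq:lower} is $O((\ln a)/a+\delta)$, and $\ln a\le2\ln(a/b)$.
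\end{proof}

\appendix

\section{The Waiting Secretary (the Unweighted Case)}\label{app:binary}

The instances on which the snapshot is optimal use many weight scales. With a single scale, the dependence on the patience is exponentially better.

\begin{theorem}\label{thm:binary}
For every window distribution of patience $\delta$, the optimal competitive ratio for rank $r$ and weights in $\{0,1\}$ is $\Theta(\min\{r,\ b/\ln(eb)\})$.
\end{theorem}

\begin{proof}
After the elements of weight zero are discarded, the instance is $(2,1)$-layered. Theorem~\ref{thm:core} with $\beta=1+\frac1{10}\ln b$ gives the factor $O(\sqrt b+b/\beta)=O(b/\ln(eb))$. Choosing at random between this algorithm, the snapshot and the single-choice rule proves the upper bound.

For the lower bound, use the construction of Section~\ref{sec:lower} with $L=1$, $m=r$, $\Gamma=2$, $\alpha=1/b$ and $v=\lceil\log_2(4b)\rceil$. After scaling, its weights are in $\{0,1\}$. With $\theta=b/2$, the bound \eqref{eq:lower} is $O(\ln(eb)/b+1/r)$.
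\end{proof}

\section{The Secretary Who Does Not Wait}\label{app:classic}

In this section every decision must be made on arrival, and $b=\ln(en)$. The worst case over all ranks, $\Theta(\log n)$, is due to \cite{RS26,Zha26}.

\begin{theorem}\label{thm:classic}
For all $1\le r\le n$, the optimal competitive ratio of the secretary problem with $n$ elements and a packing constraint of rank at most $r$ is $\Theta(\Psi(r,n))$. The upper bound holds when the constraint is revealed online, and the lower bound holds when it is known.
\end{theorem}

\begin{proof}
For the upper bound, apply Lemma~\ref{lemma:general} with $\delta=1/n$. We have $f(1/n)\le w^*$, so the single-choice rule can take the place of the snapshot.

For the lower bound, we may assume that $r$ and $n$ are large. Let $Q=\lfloor n^{1/8}\rfloor$. We may also assume that $r\le\sqrt Q$, since lowering a larger $r$ to $\lfloor\sqrt Q\rfloor$ changes $\Psi(r,n)$ by at most a constant factor. Use the construction of Section~\ref{sec:lower} with the parameters of Claim~\ref{claim:param}, but give each slot only $Q$ labels. Since $2^{L-1}\le r$ and $L\le r$, we have $N\le r^2Q\le Q^2$, and the number of elements is $64N^3L^2\le64Q^7\le n$. Pad the ground set with elements that belong to no feasible set.

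Choose all the values of the maps $\lambda_s$ independently and uniformly at random, and let $k_\ell=\lceil4\gamma m_\ell/\log_2Q\rceil$. Two distinct $\ell$-prefixes have the same label in more than $k_\ell$ slots with probability at most $(m_\ell/Q)^{k_\ell+1}\le Q^{-(k_\ell+1)/2}$. There are at most $2^{2\gamma m_\ell}$ pairs. So the maps satisfy the requirement on $k_\ell$ in every layer, except with probability at most $L/\sqrt Q\le0.1$.

By the Chernoff bound, every slot has at least $\alpha Q/4$ live labels, except with probability $re^{-\alpha Q/16}=o(1)$; here we used $\alpha\ge1/b$. Consider layer $\ell$ in the proof of Claim~\ref{claim:opt}. Condition on the earlier layers, and on weights in layer $\ell$ for which each of its slots has this many live labels. The labels of the candidate prefixes are still independent and uniform, so each candidate independently makes all the slots live with probability at least $(\alpha/4)^{m_\ell}$. Thus $\E[\OPT]\ge0.6L$ on average over the maps. Since $\OPT\le L$ always, we can fix maps that satisfy the requirement on $k_\ell$ and have $\E[\OPT]\ge L/2$.

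Let the windows be single points, uniform in $[0,1]$. Claim~\ref{claim:late} does not use the patience and applies unchanged. The arrival times are almost surely distinct, so at most $k_\ell+1$ accepted elements of layer $\ell$ are not late. Therefore
\[
\frac{\E[\ALG]}{\E[\OPT]}\le\frac2L\left(3\alpha+\sum_{\ell=1}^L\frac{k_\ell+1}{m_\ell}\right)=O\left(\frac\alpha L+\frac\gamma b+\frac1m\right),
\]
which is $O(1/\Psi(r,n))$ by Claim~\ref{claim:param}.
\end{proof}

\end{document}
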